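\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage}
\usepackage{natbib}
\bibpunct[, ]{(}{)}{,}{a}{}{,}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}

\begin{document}
\title{Optimally Competitive Evaluation of Priced Monotone Functions\\ in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
A Searcher must determine the value of a monotone Boolean function by paying to read its variables. Her cost is compared with that of the cheapest proof of the value. The best possible deterministic ratio, over arbitrary costs, is known to be the size $\mu$ of the largest minterm or maxterm. Whether this ratio can be attained in polynomial time for every monotone function has been an open problem. We show that it can, given only an oracle that evaluates the function. The proof constructs an equalizing strategy in an auxiliary search game governed by an index rule. We also consider randomized strategies for AND/OR trees. We lower the best known ratio from $5\mu/6$ to $3\mu/4$, and we determine the optimal ratio asymptotically when the minterms are much smaller than the maxterms, or vice versa.
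\end{abstract}

\section{Introduction}

Many decisions rest on facts that are expensive to check. An engineer tests components to learn whether a system works, and a database system buys records to answer a query. Usually a few well chosen facts would settle the matter, but it is not known in advance which ones.

\cite{CFGKRS} modeled this as the evaluation of a known function whose variables have prices. A {\em Searcher} reads variables one at a time until she knows the value of the function. Her {\em competitive ratio} is the worst-case ratio of what she pays to the price of the cheapest set of variables that proves the value.

For a monotone Boolean function $f$, let $\mu$ be the size of its largest minterm or maxterm, often written $\mathrm{PROOF}(f)$. There are prices for which no deterministic strategy has ratio below $\mu$. \cite{CL08,CL11} showed that $\mu$ can always be attained, but their strategy uses a linear program with a constraint for every minterm and maxterm. Polynomial time strategies with ratio $\mu$ are known for AND/OR trees, threshold trees and some other classes \citep{CFGKRS,CL05a,CL05b}. For general monotone functions, the polynomial time guarantees we know of lose a factor that tends to $2$. The existence of a $\mu$-competitive polynomial time strategy for every monotone function is recorded as an open problem by \cite{CGLM}. Our main result, Theorem~\ref{thm:main}, gives such a strategy.

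Section~\ref{sec:prelim} sets out the model and recalls how the problem reduces to one of fractional covering. In Section~\ref{sec:game} we solve that problem using a game that resembles the search and rescue game of \cite{Lid19}. In that game with one target, the Searcher's pure strategies are orderings, she responds to any hiding distribution by sorting on an index, and her optimal strategy is a mixture of orderings that makes all locations equally good. We define a general class of games with an index rule and show that an equalizing mixture exists and can be found efficiently. Every monotone function gives a game in this class, by the bottleneck duality of \cite{EF70}, and the equalizing mixture is the fractional cover we need. To compute it we use the ellipsoid method in the manner of \cite{CV02}. The same technique was applied to search games by \cite{HLP19}.

Section~\ref{sec:tree} turns to randomized strategies for AND/OR trees. The known lower bound is $(\mu+1)/2$, and the best upper bound we know of is $5\mu/6$, due to \cite{Laber08}. We prove an upper bound of $3\mu/4$, and a second bound that matches $(\mu+1)/2$ asymptotically when minterms and maxterms have very different sizes. We do not determine the randomized ratio in general.

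Other benchmarks have also been studied. \cite{SW86} considered the worst-case expected number of variables read in an AND/OR tree. More recent work on priced information, such as \cite{BLT21} and \cite{NQR25}, measures cost on average over random inputs. Our guarantees hold separately for every input.

\section{Preliminaries}\label{sec:prelim}

Let $S=\{1,\ldots,n\}$ be the set of variables. Variable $i$ has a known rational cost $c_i\ge0$. For a vector $x$ and $A\subseteq S$ we write $x(A)=\sum_{i\in A}x_i$. A {\em Hider} chooses the set $X\subseteq S$ of true variables, and {\em reading} $i$ tells the Searcher whether $i\in X$. She must determine $f(X)$, where $f:2^S\to\{0,1\}$ is non-decreasing and non-constant. She has an oracle that evaluates $f$ on any set she names. An oracle call counts as one step of computation and reveals nothing about $X$.

A {\em minterm} is a minimal set $A$ with $f(A)=1$, and a {\em maxterm} is a minimal set $B$ with $f(S\setminus B)=0$. Let
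\[
k=\text{the largest size of a maxterm},\qquad \ell=\text{the largest size of a minterm},\qquad \mu=\max\{k,\ell\}.
\]
If $f(X)=1$, let $C(X)$ be the least cost of a minterm contained in $X$. If $f(X)=0$, let $C(X)$ be the least cost of a maxterm disjoint from $X$.

A strategy is {\em $(\alpha,\beta)$-competitive} if its cost is at most $\alpha C(X)$ whenever $f(X)=1$, and at most $\beta C(X)$ whenever $f(X)=0$. It is {\em $\alpha$-competitive} if it is $(\alpha,\alpha)$-competitive. A randomized strategy must always give the right answer, and its cost is its expected cost for a fixed $X$. Such strategies may toss coins of any rational bias.

Replacing $f$ by its {\em dual} $Y\mapsto1-f(S\setminus Y)$ and $X$ by $S\setminus X$ exchanges minterms with maxterms. We therefore often argue only one of two symmetric cases.

After a set $R$ has been read, it remains to evaluate the {\em restriction} $f'(Y)=f(Y\cup(X\cap R))$, defined for $Y\subseteq S\setminus R$. The Searcher may stop when $f'$ is constant, which she can test with two oracle calls.

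\begin{lemma}\label{lem:basic}
Every minterm of $f$ meets every maxterm of $f$. If $f'$ is a non-constant restriction as above, then:
\begin{enumerate}
\item[(i)] every minterm of $f'$ equals $A\setminus R$ for some minterm $A$ of $f$, and likewise for maxterms;
\item[(ii)] if $A\subseteq X$ is a minterm of $f$, then $A\setminus R$ contains a minterm of $f'$.
\end{enumerate}
\end{lemma}
\begin{proof}
If a minterm $A$ missed a maxterm $B$, we would have $1=f(A)\le f(S\setminus B)=0$.

Part (ii) holds because $f'(A\setminus R)\ge f(A)=1$. For (i), let $A'$ be a minterm of $f'$. Then $A'\cup(X\cap R)$ contains a minterm $A$ of $f$. Since $A\setminus R\subseteq A'$ and $f'(A\setminus R)=1$, minimality gives $A\setminus R=A'$.
\end{proof}

The following lower bounds are known \citep{CFGKRS,Laber08,CL11}. We include the short argument.

\begin{lemma}\label{lem:lower}
For every $f$ there are costs for which no deterministic strategy has ratio below $\mu$, and no randomized strategy has ratio below $(\mu+1)/2$.
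\end{lemma}
\begin{proof}
By duality, suppose $\mu=k$. Give cost $1$ to the elements of a maxterm $B$ of size $k$, and cost $0$ to all other variables. For $i\in B$, the input $X_i=(S\setminus B)\cup\{i\}$ has $f(X_i)=1$ and $C(X_i)=1$.

On the false input $S\setminus B$, a deterministic strategy must read all of $B$. On $X_i$ it behaves in the same way until it reads $i$. Its cost is thus at least $k$ on some $X_i$, and at least $(k+1)/2$ on average over $i$. The average bound passes to mixtures of deterministic strategies.
\end{proof}

\subsection{Relation to Fractional Covering}

Call a probability vector $\pi$ on the variables of a restriction $f'$ a {\em cover} for $f'$ if
\[
\pi(A)\ge 1/k\ \text{ for every minterm $A$ of $f'$},\qquad \pi(B)\ge1/\ell\ \text{ for every maxterm $B$ of $f'$}.
\]
Here $k$ and $\ell$ are the parameters of the original function. The next lemma is the linear programming approach of \cite{CL08,CL11}, with the two values of $f$ treated separately.

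\begin{lemma}\label{lem:pay}
Suppose a rational cover can be computed in polynomial time for every non-constant restriction of $f$. Then there is a deterministic $(k,\ell)$-competitive strategy that runs in polynomial time.
\end{lemma}
\begin{proof}
Keep a balance $r_i$ for each variable, initially $c_i$. While the current restriction is non-constant, perform the following round. Compute a cover $\pi$ and let $t=\min\{r_i/\pi_i:\pi_i>0\}$. Subtract $t\pi_i$ from the balance of each unread variable $i$, and read one variable that attains the minimum. There are at most $n$ rounds. Let $t_1,t_2,\ldots$ be the successive values of $t$.

Each variable is read with balance zero, so the cost is at most $\sum_j t_j$. Suppose $f(X)=1$, and let $A\subseteq X$ be a minterm of cost $C(X)$. By Lemma~\ref{lem:basic}(ii), round $j$ lowers $r(A)$ by at least $t_j/k$. Balances stay non-negative, so $\sum_jt_j\le kC(X)$. The case $f(X)=0$ is dual.

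Finally, let $\pi^j$ be the cover used in round $j$ and $i_j$ the variable read in that round. The $t_j$ solve the non-singular triangular system $\sum_{h\le j}t_h\pi^h_{i_j}=c_{i_j}$. They therefore have polynomial encoding length, and so do the balances.
\end{proof}

The difficulty is to find a cover. The natural way to check the defining inequalities is to find a minterm of least weight. Even when $f$ is a conjunction of clauses with two variables, this is the weighted vertex cover problem. We will construct a cover without checking any of the inequalities.

\section{A More General Search Game}\label{sec:game}

Suppose each ordering $\sigma$ of $S$ is assigned a vector $g_\sigma\in\mathbb Q^n$. In the game $\Gamma_g$, the Searcher picks an ordering $\sigma$ and the Hider picks $w\in[-1,1]^n$. The payoff is $g_\sigma\cdot w$, and the Searcher is the maximizer.

\begin{definition}
The game $\Gamma_g$ is {\em indexable} if $g_\sigma\cdot w\ge0$ whenever $\sigma$ lists $S$ in non-increasing order of $w_i$. A probability distribution $p$ on orderings is {\em equalizing} if $\sum_\sigma p_\sigma g_\sigma=0$.
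\end{definition}

Indexability is unaffected by scaling $w$, so the inequality holds for all $w\in\mathbb R^n$. We do not require the sorted order to be a best response.

We use the following form of the ellipsoid method \citep[Theorem 6.4.9]{GLS}. Let $P\subseteq\mathbb R^n$ be a polyhedron defined by inequalities of encoding length at most $\varphi$. Suppose we have a separation oracle which, given a rational point, either confirms that it lies in $P$ or returns a defining inequality that it violates. Then a deterministic algorithm, given $n$, $\varphi$ and the oracle, decides whether $P$ is empty in time polynomial in $n$ and $\varphi$.

\begin{theorem}\label{thm:equal}
Suppose $\Gamma_g$ is indexable and $g_\sigma$ can be computed from $\sigma$ in time polynomial in $n$. Then an equalizing distribution exists, and one with polynomial support can be computed in time polynomial in $n$.
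\end{theorem}
\begin{proof}
Let
\[
P=\{w\in\mathbb R^n:\ g_\sigma\cdot w\le-1\text{ for every ordering }\sigma\}.
\]
Given any $w$, sort $S$ in non-increasing order of $w_i$ to obtain $\sigma$. Then $g_\sigma\cdot w\ge0$, so $w$ violates the inequality for $\sigma$. Hence $P$ is empty, and sorting provides a separation oracle. If this oracle ever produces $g_\sigma=0$, we stop and put all the probability on $\sigma$.

Otherwise, run the ellipsoid method until it reports that $P$ is empty. Let $\Sigma$ be the polynomially many orderings produced by the oracle, and let $P_\Sigma$ be defined by their inequalities alone. Every answer given during the run is also a valid answer for $P_\Sigma$. The same run is therefore a correct run on $P_\Sigma$, so $P_\Sigma$ is empty too.

By Farkas' lemma, the system
\[
\sum_{\sigma\in\Sigma}p_\sigma g_\sigma=0,\qquad\sum_{\sigma\in\Sigma}p_\sigma=1,\qquad p\ge0
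\]
has a solution. It has polynomial size and can be solved by linear programming.
\end{proof}

\subsection{Examples of Indexable Games}

\subsubsection{Search and rescue with one target}

In the game of \cite{Lid19}, let $P(i,\sigma)$ be the probability that the search $\sigma$ rescues a target at location $i$, and let $V$ be the value. Theorems~1 and~2 of that paper give positive numbers $z_i$ with two properties. A best response to a hiding distribution $x$ searches in non-increasing order of $x_i/z_i$. Also, hiding with probabilities proportional to $z_i$ gives payoff $V$ against every search.

Put $g_\sigma(i)=z_i(P(i,\sigma)-V)$. The second property says that $g_\sigma\cdot w$ is unchanged when a constant is added to all the $w_i$, so we may take $w>0$. The first property, with $x_i$ proportional to $z_iw_i$, shows that $\Gamma_g$ is indexable. An equalizing distribution rescues the target with probability $V$ wherever it is hidden.

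\subsubsection{The game of a monotone function}

Given an ordering $\sigma$, let $S^\sigma_j$ be the set of its first $j$ elements. Let $j\ge1$ be least such that $f(S^\sigma_j)=1$. Since $f(S^\sigma_{j-1})=0$, there are a minterm $A_\sigma$ and a maxterm $B_\sigma$ with
\begin{equation}\label{eq:split}
A_\sigma\subseteq S^\sigma_j,\qquad B_\sigma\subseteq S\setminus S^\sigma_{j-1}.
\end{equation}
To obtain $A_\sigma$, go through $S^\sigma_j$ in a fixed order, discarding each element whose removal leaves $f$ equal to $1$. Obtain $B_\sigma$ in the dual way. This takes $O(n)$ oracle calls.

For a non-empty set $A$, let $u_A$ be the uniform probability vector on $A$. We define
\begin{equation}\label{eq:g}
g_\sigma=u_{A_\sigma}-u_{B_\sigma}.
\end{equation}

\begin{lemma}\label{lem:index}
The game defined by \eqref{eq:g} is indexable.
\end{lemma}
\begin{proof}
Suppose $\sigma$ lists $S$ in non-increasing order of $w_i$. Let $\theta$ be the weight of its $j$th element, with $j$ as in \eqref{eq:split}. Every element of $A_\sigma$ has weight at least $\theta$, and every element of $B_\sigma$ has weight at most $\theta$. So $u_{A_\sigma}\cdot w\ge\theta\ge u_{B_\sigma}\cdot w$.
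\end{proof}

For example, let $f=x_1\vee(x_2\wedge x_3)$. Four of the orderings give the following sets.
\[
\begin{array}{c|cccc}
\sigma&(2,1,3)&(3,1,2)&(2,3,1)&(3,2,1)\\\hline
A_\sigma&\{1\}&\{1\}&\{2,3\}&\{2,3\}\\
B_\sigma&\{1,3\}&\{1,2\}&\{1,3\}&\{1,2\}
\end{array}
\]
The uniform distribution on these four is equalizing, because $u_{A_\sigma}$ and $u_{B_\sigma}$ both average to $(1/2,1/4,1/4)$.

\subsection{Solution to the Evaluation Problem}

We can now prove the main result.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm which, given the costs and an oracle for any monotone Boolean function, evaluates the function and is $(k,\ell)$-competitive. In particular it is $\mu$-competitive. For no function can a deterministic strategy guarantee a smaller ratio for all costs.
\end{theorem}
\begin{proof}
Let $f'$ be a non-constant restriction of $f$. An oracle for $f$ provides one for $f'$. By Lemma~\ref{lem:index} and Theorem~\ref{thm:equal}, we can compute in polynomial time an equalizing distribution $p$ for the game of $f'$. This gives a single probability vector $\pi$ with two representations:
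\begin{equation}\label{eq:pi}
\pi=\sum_\sigma p_\sigma u_{A_\sigma}=\sum_\sigma p_\sigma u_{B_\sigma}.
\end{equation}

Let $A$ be any minterm of $f'$. By Lemma~\ref{lem:basic}, it meets each $B_\sigma$, and $|B_\sigma|\le k$. The second representation gives
\[
\pi(A)=\sum_\sigma p_\sigma\frac{|A\cap B_\sigma|}{|B_\sigma|}\ge\frac1k.
\]
In the same way, the first representation gives $\pi(B)\ge1/\ell$ for every maxterm $B$ of $f'$. So $\pi$ is a cover, and Lemma~\ref{lem:pay} applies. The last assertion is Lemma~\ref{lem:lower}.
\end{proof}

The algorithm never computes $k$, $\ell$ or $\mu$, and the covers do not depend on the costs. It therefore also works in the preemptive model of \cite{CL11}, where reading a variable is a job of unknown length. The Searcher runs the jobs at rates $\pi_i$ and recomputes $\pi$ whenever one finishes. The proof of Lemma~\ref{lem:pay} bounds the total time.

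The ellipsoid method can be avoided at the price of a factor $1+\varepsilon$, by a perceptron-style iteration. Start from $w=0$, and $N$ times add $g_\sigma$ to $w$, where $\sigma$ sorts the current $w$ in non-decreasing order. Each step has $g_\sigma\cdot w\le0$ and $\|g_\sigma\|_2^2\le2$, so at the end $\|w\|_2^2\le2N$. The averages $y$ of the $u_{A_\sigma}$ and $z$ of the $u_{B_\sigma}$ then satisfy $\|y-z\|_1\le\sqrt{2n/N}$. For $N\ge n/(2\varepsilon^2)$, their coordinatewise maximum has sum at most $1+\varepsilon$, and it satisfies all the inequalities of a cover. Normalizing it gives a $(1+\varepsilon)\mu$-competitive strategy.

\section{Randomized Evaluation of a Tree}\label{sec:tree}

We now suppose that $f$ is given by an {\em AND/OR tree}, a formula of AND and OR gates in which each variable appears once. We may take every gate to have two inputs. We may also assume that all costs are positive, since free variables can be read at the start without increasing $k$ or $\ell$.

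Write $k(T)$ and $\ell(T)$ for the parameters of a subtree $T$, and $c(T)$ for the total cost of its variables. At a leaf, $k=\ell=1$. If $T=T_1\vee T_2$, then
\[
k(T)=k(T_1)+k(T_2),\qquad\ell(T)=\max\{\ell(T_1),\ell(T_2)\}.
\]
At an AND gate the roles of $k$ and $\ell$ are exchanged.

It is convenient to allow partial payments. A {\em procedure} is fed money continuously and assigns it to unread variables. It reads a variable once the full cost has been assigned to it, and halts when it knows the value of its function. Its {\em expenditure} is the money it consumes before halting. Every strategy is a procedure. Conversely, by simulating a procedure and paying only for the variables it actually reads, we get a strategy whose cost is at most the expenditure. Procedures can be paused, or run side by side with the money divided between them.

As in the tree searching strategy of \cite{Lid19}, we specify how to treat the two branches at each vertex.

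\begin{definition}[Tree evaluation procedure]\label{def:tree}
At a leaf, pay for the variable and read it. If $T=T_1\vee T_2$, let $k_i=k(T_i)$ and suppose $k_1\le k_2$. Run independent procedures for the two branches as follows. Halt as soon as either branch is found true. If one is found false, give all further money to the other.

\textbf{Case 1.} $k_1=k_2=1$. With $a=c(T_1)$ and $b=c(T_2)$, evaluate $T_1$ first with probability $b^2/(a^2+b^2)$. Otherwise evaluate $T_2$ first.

\textbf{Case 2.} $k_1=1<k_2$. Choose $U$ uniformly from $\{1/4,1/2,3/4,1\}$. Run the procedure for $T_2$ until it has spent $Uk_2c(T_1)$. Then pause it, evaluate $T_1$, and resume $T_2$ if necessary.

\textbf{Case 3.} $k_1\ge2$. Divide the money between the branches in the ratio $k_1:k_2$.

At an AND gate, use the same rules with $\ell$ in place of $k$ and with true and false exchanged.
\end{definition}

Case~1 is the known equalizing rule for two locations under multiplicative regret; see \cite{CDHW} and \cite{ADL19}.

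As an illustration, take $x_1\vee(x_2\wedge(x_3\vee x_4))$ with costs $(2,1,1,2)$. At the inner OR gate, $x_3$ goes first with probability $4/5$. At the AND gate, $x_2$ goes first with probability $9/10$. At the root, the Searcher works on the larger branch until she has spent $1$, $2$, $3$ or $4$, each with probability $1/4$. If that branch is still unresolved, she then reads $x_1$.

Let $\phi(1)=1$ and $\phi(j)=3j/4$ for $j\ge2$.

\begin{lemma}\label{lem:tree}
The tree evaluation procedure for $T$ is $(\phi(k(T)),\phi(\ell(T)))$-competitive, with cost measured by expenditure.
\end{lemma}
\begin{proof}
We use induction on the number of leaves, the claim being clear for one leaf. By duality, let $T=T_1\vee T_2$. Fix the input. Let $Z_i$ be the expenditure of the procedure for $T_i$ if it were run to completion, and let $C_i$ be the cost of the cheapest proof of the value of $T_i$. Note that $Z_i\le c(T_i)$ always.

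If $T$ is false, the expenditure is $Z_1+Z_2$ and the cheapest proof costs $C_1+C_2$. The bound follows from the induction hypothesis, since $\phi$ is increasing and $\ell(T_i)\le\ell(T)$.

Suppose $T$ is true, and let $T_i$ be a branch containing a cheapest true minterm. We must bound the expected expenditure by $3(k_1+k_2)C_i/4$. If $k_i=1$, then $T_i$ has no OR gates, so $C_i=c(T_i)$.

In Case~1 we may take $i=1$. The expected expenditure is at most
\[
a+\frac{a^2}{a^2+b^2}\,b\le\frac32a.
\]

In Case~2, put $a=c(T_1)$. If $i=1$, the expected expenditure is at most
\[
a+\mathbb E[U]\,k_2a=\Bigl(1+\frac58k_2\Bigr)a\le\frac34(1+k_2)a,
\]
because $k_2\ge2$. If $i=2$, money is spent on $T_1$ only when $Uk_2a<Z_2$. Now $U$ is independent of $Z_2$, and $\Pr(U<u)\le u$ for all $u\ge0$. The expected expenditure is therefore at most
\[
\mathbb E[Z_2]+a\cdot\frac{\mathbb E[Z_2]}{k_2a}\le\frac34k_2C_2\Bigl(1+\frac1{k_2}\Bigr)=\frac34(1+k_2)C_2.
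\]

In Case~3, the branch $T_i$ receives at least a fraction $k_i/(k_1+k_2)$ of the money until the procedure halts. The expenditure is at most $Z_i(k_1+k_2)/k_i$, and $\mathbb E[Z_i]\le3k_iC_i/4$.
\end{proof}

The procedure can be simulated in polynomial time. Its payment rates change only when a variable is read or a pause begins, which happens at most $2n$ times. The amounts spent between these events solve a triangular system, as in Lemma~\ref{lem:pay}.

For our second bound we first find the exact ratio when only true inputs count. The argument applies to a class wider than trees. Call $f$ {\em ideal} if every vector in
\[
Q=\{x\ge0:\ x(B)\ge1\text{ for every maxterm }B\}
\]
dominates a convex combination of indicator vectors of minterms. By the max-flow min-cut theorem, the function that tests whether two given vertices of a network are joined by a path of true edges is ideal. AND/OR trees are the case of series-parallel networks. Non-constant restrictions and duals of ideal functions are ideal; see \cite{Cor01} for these classical facts.

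\begin{lemma}\label{lem:round}
Suppose $f$ is ideal and its maxterms have size at most $k$. Then there is a random minterm $A$ such that, for every minterm $M$,
\[
2\,\mathbb E[c(A)]\le c(M)+k\,\mathbb E[c(A\cap M)].
\]
\end{lemma}
\begin{proof}
Choose the distribution of $A$ so that the probabilities $y_i=\Pr(i\in A)$ minimize
\[
F(y)=\sum_ic_i(1+ky_i)^2.
\]
The indicator vector of every minterm lies in $Q$, so $y\in Q$. Since $F$ is increasing on the non-negative orthant and $f$ is ideal, $y$ minimizes $F$ over all of $Q$. The gradient of $F$ at $y$ is a positive multiple of the vector $v$ with $v_i=c_i(1+ky_i)$. Hence $v\cdot d\ge0$ for every direction $d$ that is feasible for $Q$ at $y$.

Taking the direction toward the indicator vector of $M$ gives
\begin{equation}\label{eq:one}
c(M)+k\,\mathbb E[c(A\cap M)]=v(M)\ge v\cdot y.
\end{equation}

Next let $h(u)=2u/(1+ku)$ and $d_i=y_i-h(y_i)$. We check that $d$ is feasible. If $y_i=0$, then $d_i=0$. Suppose a maxterm $B$ has $y(B)=1$. Pad its coordinates with zeros to make $k$ of them. Since $h$ is concave and $h(0)=0$,
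\[
\sum_{i\in B}h(y_i)\le k\,h(1/k)=1,
\]
so $d(B)\ge0$. All other constraints are slack at $y$. Thus $v\cdot d\ge0$, which says that
\[
v\cdot y\ge2\sum_ic_iy_i=2\,\mathbb E[c(A)].
\]
Together with \eqref{eq:one}, this proves the lemma.
\end{proof}

\begin{lemma}\label{lem:true}
If $f$ is ideal and its maxterms have size at most $k$, there is a randomized strategy whose expected cost is at most $(k+1)C(X)/2$ whenever $f(X)=1$.
\end{lemma}
\begin{proof}
We use induction on $k$. Draw $A$ as in Lemma~\ref{lem:round} and read all of it. Since $A$ meets every maxterm, Lemma~\ref{lem:basic}(i) shows that the restriction is either constant or has maxterms of size at most $k-1$. It is always constant if $k=1$. When it is not constant, continue with the strategy for $k-1$.

Let $M\subseteq X$ be a minterm of cost $C(X)$. By Lemma~\ref{lem:basic}(ii) and the induction hypothesis, the expected cost of the continuation, given $A$, is at most $(k/2)\,c(M\setminus A)$. The total expected cost is therefore at most
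\[
\mathbb E[c(A)]+\frac k2\bigl(c(M)-\mathbb E[c(A\cap M)]\bigr)\le\frac{k+1}2\,c(M).
\]
\end{proof}

The inputs used in Lemma~\ref{lem:lower} are true, so the factor $(k+1)/2$ cannot be improved. For a tree, minimizing $F$ is a convex quadratic flow problem in a series-parallel network. It can be solved in polynomial time, and decomposing the flow into paths gives the distribution of $A$.

\begin{theorem}\label{thm:rand}
Every ideal function has a randomized strategy with ratio at most $(\mu+1)/2+\min\{k,\ell\}$. Every AND/OR tree with at least two leaves has a polynomial time randomized strategy with ratio at most
\[
\min\Bigl\{\frac{3\mu}4,\ \frac{\mu+1}2+\min\{k,\ell\}\Bigr\}.
\]
In both cases, no randomized strategy guarantees a ratio below $(\mu+1)/2$ for all costs.
\end{theorem}
\begin{proof}
By duality, suppose $k\ge\ell$, and put $\alpha=(k+1)/2$. Run the strategies of Lemma~\ref{lem:true} and Theorem~\ref{thm:main} side by side as procedures with separate accounts. Divide the money in the ratio $\alpha:\ell$, and stop when either one halts.

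On a true input, the expenditure is at most $(\alpha+\ell)/\alpha$ times the cost of the first strategy. On a false input, it is at most $(\alpha+\ell)/\ell$ times the cost of the second. In both cases its expectation is at most $(\alpha+\ell)C(X)$.

A tree with at least two leaves has $\mu\ge2$, so Lemma~\ref{lem:tree} gives the ratio $3\mu/4$. For a tree we can compute $k$ and $\ell$ and use whichever strategy has the better guarantee. The lower bound is Lemma~\ref{lem:lower}.
\end{proof}

In particular, the optimal randomized ratio of an ideal function is $(1/2+o(1))\mu$ whenever $\min\{k,\ell\}=o(\mu)$.

\section{Conclusion}

We have shown that the optimal deterministic ratio for evaluating a priced monotone Boolean function can be attained in polynomial time, with only oracle access to the function. An index rule in an auxiliary search game takes the place of an intractable separation problem.

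For randomized strategies our answer is incomplete. When $k$ and $\ell$ are comparable, the optimal ratio for AND/OR trees is only known to lie between $(\mu+1)/2$ and $3\mu/4$. Can Lemma~\ref{lem:true} and its dual be achieved by one strategy? Does randomization save a constant factor for every monotone function? It would also be useful to compute the vector in \eqref{eq:pi} exactly by a combinatorial algorithm.

\end{document}
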